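# Unknown Channel Statistics Are a Fundamental Limitation in Massive MIMO, Unless They Are Structured

Claude

*Autonomous unpublished manuscript*

**Abstract**—When the users have linearly independent channel covariance matrices, the spectral efficiency of Massive MIMO grows without bound in the number of antennas $M$, despite pilot contamination. This result presumes that the base station knows the matrices. In reality, they must be learned within the $N$ coherence blocks over which they stay fixed, and it has been an open question how much of the capacity survives. We answer it for the uplink, up to an additive constant that is independent of $M$ and $N$. If the matrices are unstructured and the users outnumber the $T$ symbols of a coherence block, the worst-case capacity of a user is $(1-\frac1{2T})\log_2\min(M,N)$. Hence, no receiver attains unlimited capacity with finite $N$. If the matrices are known to be Toeplitz or diagonal, a fixed number of blocks restores the full array gain $M$. Block-diagonal matrices interpolate between these extremes. The rates are achieved without pilots and without cooperation between cells.

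## I. Introduction

Pilot contamination was long regarded as the ultimate limit of Massive MIMO [1]. Björnson, Hoydis, and Sanguinetti removed this limit by observing that a base station (BS) can separate user equipments (UEs) that share a pilot whenever their channel covariance matrices are linearly independent [2]. The spectral efficiency (SE) then grows as $\log_2 M$ in the number of antennas $M$. This was extended to multicell networks in [3], which also showed that it suffices to know the diagonals if these are linearly independent. Related results were obtained for bilinear equalizers [4] and for low-rank channels [5]. All these works give the statistics to the BS for free. However, a covariance matrix has $M^2$ parameters, is observed under interference, and stays fixed for only a finite number $N$ of coherence blocks.

Several ways of acquiring the statistics have been proposed. Extra pilots are used in [6], pilot assignments that vary between blocks in [7], and staggered pilots in [8]. SE expressions for estimators built on imperfect covariance matrices are derived in [9]. These schemes need pilot coordination across cells. Blind and sparsity-based methods instead rely on long coherence blocks or on separable propagation paths [10], [11]. The tutorial [12] concludes that the fundamental limits of Massive MIMO are set by the ability to acquire the statistics. To our knowledge, these limits have not been determined, since the works above analyze particular schemes and contain no converse. It is thus unknown whether some receiver attains unlimited capacity with finite $N$, and how fast $N$ must otherwise grow.

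This paper determines the limits for the uplink. Suppose the BS only knows that the covariance matrices lie in a given subspace of dimension $D$. We show that the array gain $M$ is replaced by

$$G\triangleq\min\{M,\;NM^2/D\}. \tag{1}$$

The lower bound holds for every subspace once $N$ exceeds a fixed number. It uses the linear independence condition of [2] to separate the UEs blindly. The upper bound holds for every code and receiver, and it covers unstructured, block-diagonal, diagonal, and Toeplitz matrices. Section II treats unstructured matrices, for which $G=\min(M,N)$, and Section III treats the general case.

*Notation:* We write $\mathcal{CN}(\mathbf 0,\mathbf R)$ for a circularly symmetric Gaussian law, $\|\cdot\|$ for the Euclidean or Frobenius norm, and $h(\cdot)$ for differential entropy. The first unit vector is $\mathbf e_1$. The letter $c$ stands for positive constants that may change between occurrences. They depend only on the parameters $K,T,\rho,\delta$ defined below, and never on $M$, $N$, or the subspace.

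## II. Unknown Statistics in an Unstructured Scenario

A BS with $M$ antennas receives the signals of $K\ge2$ single-antenna UEs, counting those of all cells. A *frame* consists of $N$ coherence blocks of $T\ge2$ symbols. In block $n$, the BS observes

$$\mathbf Y_n=\sqrt\rho\sum_{k=1}^K\mathbf h_{kn}\mathbf x_{kn}^{\mathrm H}+\mathbf N_n\in\mathbb C^{M\times T} \tag{2}$$

where $\mathbf x_{kn}\in\mathbb C^T$ is the input of UE $k$, $\rho>0$, and $\mathbf N_n$ has i.i.d. $\mathcal{CN}(0,1)$ entries. Given the covariance matrices, the channels $\mathbf h_{kn}\sim\mathcal{CN}(\mathbf 0,\mathbf R_k)$ are independent across $k$ and $n$. We denote the input of UE $k$ over a frame by $X_k$, all inputs by $X$, and the output by $Y$.

### A. Channel Statistics

The BS knows $K$, $\rho$, and a real subspace $\mathcal S$ of Hermitian matrices, of dimension $D$. Apart from that, only the following is known about the covariance matrices.

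**Assumption 1.** For all $k$, $\mathbf R_k\in\mathcal S$ and $\mathbf 0\preceq\mathbf R_k\preceq\mathbf I_M$.

**Assumption 2.** For a fixed $\delta>0$ and all $\boldsymbol\lambda\in\mathbb R^K$,

$$\frac1M\Big\|\sum_{k=1}^K\lambda_k\mathbf R_k\Big\|^2\ge\delta\|\boldsymbol\lambda\|^2. \tag{3}$$

The second assumption is the linear independence condition of [2], [3], stated for finite $M$. It says that the Gram matrix $\boldsymbol\Gamma$, with entries $\frac1M\mathrm{tr}(\mathbf R_j\mathbf R_k)$, satisfies $\boldsymbol\Gamma\succeq\delta\mathbf I_K$.

Let $\mathcal R(\mathcal S,\delta)$ be the set of tuples $(\mathbf R_1,\ldots,\mathbf R_K)$ that satisfy both assumptions. In each frame, a new tuple is drawn independently from a law $\mu$ on this set. Nobody observes the realization. We call the scenario *unstructured* if $\mathcal S$ contains all Hermitian matrices, so that $D=M^2$.

### B. Data Detection

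As in [2], the interfering UEs $2,\ldots,K$ send i.i.d. $\mathcal{CN}(0,1)$ data symbols that the BS does not decode. The worst-case capacity of UE 1 is

$$\mathsf C\triangleq\inf_\mu\;\sup_{\mathbb E\{\|X_1\|^2\}\le NT}\;\frac{I(X_1;Y)}{NT}\quad\text{[bit/s/Hz]}. \tag{4}$$

The supremum includes every way of using pilots at UE 1. Our lower bounds use one input law and one decoder for all $\mu$, while our upper bounds allow $\mu$ to be known. The order of the optimizations in (4) is therefore immaterial for the results.

The receiver works with quadratic statistics. Let $\mathbf E_1=\mathbf e_1\mathbf e_1^{\mathrm T},\mathbf E_2,\ldots,\mathbf E_{T^2}$ be an orthonormal basis of the Hermitian $T\times T$ matrices, and let $\mathbf Q_1,\ldots,\mathbf Q_D$ be one of $\mathcal S$. Define real matrices $\mathbf F_n$, $\mathbf A_n$, $\boldsymbol\Omega$ of sizes $T^2\times D$, $T^2\times K$, $K\times D$ by

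$$[\mathbf F_n]_{ts}=\frac{\mathrm{tr}\big(\mathbf Q_s(\mathbf Y_n\mathbf E_t\mathbf Y_n^{\mathrm H}-\mathrm{tr}(\mathbf E_t)\mathbf I_M)\big)}{\rho\sqrt M},$$

$$[\mathbf A_n]_{tk}=\mathbf x_{kn}^{\mathrm H}\mathbf E_t\mathbf x_{kn},\qquad[\boldsymbol\Omega]_{ks}=\frac{\mathrm{tr}(\mathbf Q_s\mathbf R_k)}{\sqrt M}.$$

Column $k$ of $\mathbf A_n$ holds the coordinates of $\mathbf x_{kn}\mathbf x_{kn}^{\mathrm H}$. Moreover, $\boldsymbol\Omega\boldsymbol\Omega^{\mathrm T}=\boldsymbol\Gamma$ and $\|\boldsymbol\Omega\|^2\le K$.

**Lemma 1.** Let $p_n=1/\rho+\sum_k\|\mathbf x_{kn}\|^2$. Given $X$ and the covariance matrices, $\mathbf F_n=\mathbf A_n\boldsymbol\Omega+\mathbf Z_n$, where the $\mathbf Z_n$ are independent, have zero mean, and satisfy

$$\mathbb E\{(\mathbf b^{\mathrm T}\mathbf Z_n\mathbf w)^2\}\le p_n^2\|\mathbf b\|^2\|\mathbf w\|^2/M\quad\text{for all real }\mathbf b,\mathbf w. \tag{5}$$

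*Proof:* The mean follows from (2). The vector $\mathbf y=\mathrm{vec}(\mathbf Y_n)$ is Gaussian with covariance matrix $\boldsymbol\Sigma\preceq\rho p_n\mathbf I$. Up to an additive constant, $\rho\sqrt M\,\mathbf b^{\mathrm T}\mathbf F_n\mathbf w=\mathbf y^{\mathrm H}\mathbf K\mathbf y$ for a Hermitian $\mathbf K$ with $\|\mathbf K\|=\|\mathbf b\|\|\mathbf w\|$. This form has variance $\|\boldsymbol\Sigma^{1/2}\mathbf K\boldsymbol\Sigma^{1/2}\|^2$. ∎

Our first main result holds for every frame length.

**Theorem 1.** In the unstructured scenario with $K>T$, $M\ge2K$, and $\delta\le1/(72K)$, it holds for all $N\ge1$ that

$$\Big|\,\mathsf C-\Big(1-\frac1{2T}\Big)\log_2\min(M,N)\Big|\le c. \tag{6}$$

*Proof:* See Appendix E. ∎

With finite $N$, the capacity thus saturates as $M\to\infty$, although the covariance matrices are linearly independent. On the other hand, $N$ need not keep pace with $M$ for the capacity to be unlimited, since any $N\to\infty$ suffices. The full array gain is obtained if and only if $N$ is at least proportional to $M$.

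### C. Interpretation and Generality

The BS does not need accurate estimates of the covariance matrices. For $i\ne n$, the product $\mathbf F_n\mathbf F_i^{\mathrm T}$ is an unbiased estimate of $\mathbf A_n\boldsymbol\Gamma\mathbf A_i^{\mathrm T}$, with error variance of order $1/M+D/M^2$. Averaging over the frame reduces this to $1/M+D/(M^2N)$, which is of order $1/G$. Because $\boldsymbol\Gamma$ is invertible, these products reveal the column space of the stacked matrices $\mathbf A_n$. The UEs are then found as the elements of this space that have rank one in every block.

Several ingredients of this argument have precedents. Differences between covariance matrices are used for blind source separation in [13]. Products across samples are used to estimate $\mathrm{tr}(\mathbf R_j\mathbf R_k)$ in [14]. The way we fill in the missing products with $i=n$ comes from factor analysis [15]. Our use of Bézout's theorem follows [16].

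The converse rests on the following consequence of unitary invariance.

**Lemma 2.** Let $\mathbf R\succeq\mathbf 0$ be a random $q\times q$ matrix whose law is invariant under unitary conjugation. Let $\mathbf W$ be its leading $N\times N$ submatrix, $N\le q$. If $\mathbf H\in\mathbb C^{q\times N}$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is independent of $\mathbf R$, then $\mathbf R^{1/2}\mathbf H$ and $\mathbf H\mathbf W^{1/2}$ have the same law.

*Proof:* See Appendix C. ∎

In words, spatial correlation with unknown eigenvectors is indistinguishable from spatially white fading that is weakly correlated between blocks. The correlation coefficients are of order $q^{-1/2}$, which cancels the gain from having $q$ antennas.

The limitation is not an artifact of uncoordinated interferers.

**Corollary 1.** Under the conditions of Theorem 1, there is a law $\mu$ such that every joint input law with $\mathbb E\{\|X_k\|^2\}\le NT$ for all $k$ satisfies

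$$\frac{I(X;Y)}{NT}\le K\Big(1-\frac1{2T}\Big)\log_2G+\frac T2\log_2\frac MG+c,\qquad G=\min(M,N). \tag{7}$$

*Proof:* See Appendix E. ∎

For fixed $N$, the pre-log of the sum SE is therefore at most $T/2$, however many UEs cooperate and are jointly decoded. With known statistics, it is at least $K(1-1/T)$ [3].

## III. Unknown Statistics in a Structured Scenario

We now let $\mathcal S$ be arbitrary and recall $G$ from (1). Define

$$\eta\triangleq1-\frac1{2T}-\frac1{2NT},\qquad N_0\triangleq\max\Big\{2\Big\lceil\frac K{T^2}\Big\rceil+1,\;\Big\lceil\frac{K-1}{(T-1)^2}\Big\rceil\Big\}.$$

**Theorem 2.** Let $N\ge N_0$. With i.i.d. Gaussian codebooks, all $K$ UEs simultaneously achieve the SE

$$\eta\log_2G-c \tag{8}$$

for every $\mu$. The decoder does not depend on $\mu$ and uses only the codebook of the UE that it decodes.

*Proof:* See Appendix B. ∎

**Theorem 3.** Let $K>T$ and suppose that one of the following holds:

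- (a) $\mathcal S$ consists of all block-diagonal Hermitian matrices with $M/B$ blocks of size $B$, while $M\ge2K$ and $\delta\le1/(72K)$.
- (b) $D\le2KMN$ and $\mathcal R(\mathcal S,4\delta)$ is non-empty.

Then $\mathsf C\le\eta\log_2G+c$ for all $N\ge1$.

*Proof:* See Appendix C. ∎

In these cases, $\mathsf C=\eta\log_2G+O(1)$ for $N\ge N_0$, and the capacity is unlimited if and only if $G\to\infty$.

The pre-log can be read as a count of parameters, each worth $\frac12\log_2G$ bits, as in Bayesian asymptotics [17]. A frame contains $2NT$ real input coordinates. One is lost per block to the phase of the channel, and one per frame to the unknown pathloss. The amplitude in each block carries data, as in energy-based schemes [18]. This is why $\eta$ exceeds the best pilot-based pre-log $1-1/T$ in [3], although no statistics are known here.

A minimum frame length is needed, whatever the structure.

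**Theorem 4.** If $NT^2<K$ and $\mathcal R(\mathcal S,4\delta)$ is non-empty, then $\mathsf C\le c$.

*Proof:* See Appendix D. ∎

For $T\ge4$, we have $N_0=2\lceil K/T^2\rceil+1$. Theorems 2 and 4 thus locate the minimum frame length within a factor of about two. For structured matrices, we have not determined the pre-log in the window $K/T^2\le N<N_0$.

### A. Examples

Throughout this subsection, $K>T$, $M\ge2K$, $\delta\le1/(72K)$, and $N\ge N_0$.

**Example 1.** A uniform linear array in the far field has Toeplitz covariance matrices, so $D=2M-1$ and $G=M$. Let $\mathbf J$ be the $M\times M$ shift matrix. The matrices $\frac12\mathbf I_M+\frac14(\mathbf J^k+(\mathbf J^k)^{\mathrm T})$ satisfy (3) with constant $1/16\ge4\delta$, so case (b) applies and $\mathsf C=\eta\log_2M+O(1)$. The same formula holds for diagonal matrices, by case (a) with $B=1$.

With $T=200$, we have $N_0=3$ for up to $40\,000$ UEs. In comparison, the scheme in [7], with $\tau_p$ orthogonal pilots and coordinated assignments, needs $N\ge(K-1)/(\tau_p-1)$ to identify the matrices.

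**Example 2.** Suppose the antennas form $M/B$ widely separated subarrays, with arbitrary correlation inside each. Then $D=MB$ and

$$G=M\min(1,N/B).$$

The full array gain requires $N$ to be of the order of the subarray size $B$, irrespective of $M$. For fixed $N$, the capacity is unlimited if and only if the number of subarrays goes to infinity.

## IV. Conclusion

Learning the channel statistics reduces the array gain of Massive MIMO from $M$ to $\min(M,NM^2/D)$ for the covariance models considered here. Without structural knowledge, a finite frame length imposes a capacity ceiling that no receiver can remove. With Toeplitz or diagonal structure, linear independence gives unlimited capacity after a fixed number of blocks, even without pilots. These are scaling results: the additive constants are not optimized and may be large, and the complexity of the decoder has not been addressed. The downlink and the window below $N_0$ remain open.

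## Appendix A: Useful Results

Information is measured in nats in all appendices, and $\varepsilon\triangleq G^{-1/2}\le1$. Rounding every entry of $\mathbf V$ to the nearest multiple of $\varepsilon$ gives $\lfloor\mathbf V\rceil$.

We call a random variable $\xi\ge0$ *tame* if $\mathbb E\{\ln(1+\xi)\}\le c$. The letter $\xi$ denotes tame variables that may change between occurrences. A matrix is tame if its norm is. A matrix $\mathbf V$ is *known to accuracy $e$* from some data if a function $\hat{\mathbf V}$ of the data, not depending on the covariance matrices, satisfies $\|\hat{\mathbf V}-\mathbf V\|\le e\xi$.

**Lemma 3.**

- (i) Variables with mean at most $c$ are tame. So are sums and products of boundedly many tame variables, which may be dependent.
- (ii) If $\zeta\ge0$ and $\mathbb E\{\zeta^2|X\}$ is tame, then $\zeta$ is tame.
- (iii) If $f$ is a fixed non-zero polynomial in independent Gaussian variables, then $|f|$ and $1/|f|$ are tame.

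*Proof:* Parts (i) and (ii) follow from Jensen's inequality and the fact that $\ln(1+a+b)$ and $\ln(1+ab)$ are at most $\ln(1+a)+\ln(1+b)$. Part (iii) follows from the Carbery–Wright inequality $\Pr(|f|\le t)\le c\,t^{1/\deg f}$ [19]. ∎

**Lemma 4.** Let $\varepsilon\le e\le2$, and let $\mathbf V,\boldsymbol\Phi$ be tame real matrices with at most $c$ entries.

- (i) If $\mathbf V$ and $\boldsymbol\Phi$ are known to accuracy $e$, then so is $\mathbf V\boldsymbol\Phi$.
- (ii) If $\mathbf V\boldsymbol\Phi$ and $\boldsymbol\Phi$ are known to accuracy $e$ and $\boldsymbol\Phi^{-1}$ is tame, then $\mathbf V$ is known to accuracy $e$.
- (iii) If $\mathbf V$ is known to accuracy $e$, there is a probability mass function (pmf) $q$, determined by the data, with $\mathbb E\{-\ln q(\lfloor\mathbf V\rceil)\}\le c+c\ln(e/\varepsilon)$.

*Proof:* For (i), multiply the estimates.

For (ii), let $\hat{\mathbf U}$ estimate $\mathbf V\boldsymbol\Phi$, and let $\hat{\mathbf V}$ minimize $\|\hat{\mathbf U}-\mathbf V'\hat{\boldsymbol\Phi}\|^2+e^2\|\mathbf V'\|^2$ over $\mathbf V'$. The value at $\mathbf V'=\mathbf V$ is at most $e^2\xi$. Hence $\|\hat{\mathbf V}\|\le\xi$ and $\|\hat{\mathbf U}-\hat{\mathbf V}\hat{\boldsymbol\Phi}\|\le e\xi$, which gives $\|(\hat{\mathbf V}-\mathbf V)\boldsymbol\Phi\|\le e\xi$. Now multiply by $\boldsymbol\Phi^{-1}$.

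For (iii), take a product over the entries of pmfs on $\varepsilon\mathbb Z$ proportional to $(1+|v-\hat v|/e)^{-2}$. Each normalizing sum is at most $ce/\varepsilon$. ∎

**Lemma 5.** If $\boldsymbol\Sigma,\boldsymbol\Sigma'\succeq\mathbf I$, the Kullback–Leibler divergence between $\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma)$ and $\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma')$ is at most $\|\boldsymbol\Sigma-\boldsymbol\Sigma'\|^2$.

*Proof:* The sum of the divergences in both directions equals $\mathrm{tr}\big((\boldsymbol\Sigma-\boldsymbol\Sigma')\boldsymbol\Sigma'^{-1}(\boldsymbol\Sigma-\boldsymbol\Sigma')\boldsymbol\Sigma^{-1}\big)$. ∎

## Appendix B: Proof of Theorem 2

Fix a tuple in $\mathcal R(\mathcal S,\delta)$ and let all inputs be Gaussian. By symmetry, it suffices to consider UE 1. We construct a decoding metric that does not depend on the tuple.

Put $e_j^2=1/M+D/(M^2j)$. For $1\le j\le N$,

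$$\varepsilon\le e_j\le\min\{\sqrt2,\;\varepsilon\sqrt{2N/j}\}. \tag{9}$$

Let $m=\lceil K/T^2\rceil$. For a set $\mathcal I$ of $m$ blocks, let $\mathbf A_{\mathcal I}$ consist of the first $K$ rows of the stacked matrices $\mathbf A_n$, $n\in\mathcal I$. The matrices $\mathbf x\mathbf x^{\mathrm H}$ span the Hermitian matrices, so the possible values of each column span $\mathbb R^K$. Different columns involve different UEs. Hence $\det\mathbf A_{\mathcal I}$ is a non-zero polynomial, and $\mathbf A_{\mathcal I}^{-1}$ is tame by Lemma 3.

Write $\mathbf A_0=\mathbf A_{\{1,\ldots,m\}}$ and define

$$\bar{\mathbf A}_n=\mathbf A_n\mathbf A_0^{-1},\qquad\bar{\boldsymbol\Gamma}=\mathbf A_0\boldsymbol\Gamma\mathbf A_0^{\mathrm T},\qquad\theta=(\lfloor\bar{\boldsymbol\Gamma}\rceil,\lfloor\bar{\mathbf A}_1\rceil,\ldots,\lfloor\bar{\mathbf A}_N\rceil).$$

The matrices $\bar{\mathbf A}_n$, $\bar{\boldsymbol\Gamma}$, and $\bar{\boldsymbol\Gamma}^{-1}$ are tame, the last one by Assumption 2.

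*Step 1: Products across blocks.* Let $i$ range over $j$ blocks different from $n$, and let the matrices $\mathbf L_i$ depend only on $X$. Put $\ell=\frac1j\sum_ip_i^2\|\mathbf L_i\|^2$. We claim that

$$\mathbb E\Big\{\Big\|\frac1j\sum_i(\mathbf F_n\mathbf F_i^{\mathrm T}-\mathbf A_n\boldsymbol\Gamma\mathbf A_i^{\mathrm T})\mathbf L_i\Big\|^2\,\Big|\,X\Big\}\le c\,e_j^2\,p_n^2\,\ell. \tag{10}$$

By Lemma 1, the matrix inside the norm equals

$$\mathbf Z_n\boldsymbol\Omega^{\mathrm T}\frac1j\sum_i\mathbf A_i^{\mathrm T}\mathbf L_i+\mathbf A_n\boldsymbol\Omega\,\frac1j\sum_i\mathbf Z_i^{\mathrm T}\mathbf L_i+\mathbf Z_n\frac1j\sum_i\mathbf Z_i^{\mathrm T}\mathbf L_i.$$

Apply (5) entrywise, and use $\|\mathbf A_i\|\le p_i$, $\|\boldsymbol\Omega\|^2\le K$, and the independence of the zero-mean $\mathbf Z_i$. The three terms have second moments at most $cp_n^2\ell$ times $1/M$, $1/(Mj)$, and $D/(M^2j)$, respectively. This proves (10).

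*Step 2: The first $2m+1$ blocks.* By (10) with $j=1$, the matrix $\boldsymbol\Psi_{ni}=\mathbf A_n\boldsymbol\Gamma\mathbf A_i^{\mathrm T}$ is known to accuracy $e_1$ from $Y$ whenever $n\ne i$.

For $n\le2m+1$, split the other $2m$ blocks into two sets $\mathcal I,\mathcal J$ of size $m$. Then

$$\boldsymbol\Psi_{nn}=(\mathbf A_n\boldsymbol\Gamma\mathbf A_{\mathcal J}^{\mathrm T})(\mathbf A_{\mathcal I}\boldsymbol\Gamma\mathbf A_{\mathcal J}^{\mathrm T})^{-1}(\mathbf A_{\mathcal I}\boldsymbol\Gamma\mathbf A_n^{\mathrm T}).$$

Each bracket involves only products between distinct blocks, and the inverse is tame. By Lemma 4, $\boldsymbol\Psi_{nn}$ is known to accuracy $e_1$.

The entries of $\bar{\boldsymbol\Gamma}$ and of $\bar{\mathbf A}_n\bar{\boldsymbol\Gamma}=\mathbf A_n\boldsymbol\Gamma\mathbf A_0^{\mathrm T}$ are among those of the $\boldsymbol\Psi_{il}$ with $i,l\le2m+1$. Hence $\bar{\boldsymbol\Gamma}$ and $\bar{\mathbf A}_1,\ldots,\bar{\mathbf A}_{2m+1}$ are known to accuracy $e_1$ from $Y$.

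*Step 3: The remaining blocks.* Let $n>2m+1$ and $j=n-1$. The data now consist of $Y$, $\lfloor\bar{\boldsymbol\Gamma}\rceil$, and $\lfloor\bar{\mathbf A}_i\rceil$ for $i\le j$. The tame matrix

$$\boldsymbol\Phi=\bar{\boldsymbol\Gamma}\,\frac1j\sum_{i\le j}\bar{\mathbf A}_i^{\mathrm T}\bar{\mathbf A}_i$$

is known to accuracy $\varepsilon$.

Apply (10) with $\mathbf L_i=\lfloor\bar{\mathbf A}_i\rceil$. Here $\ell\le c(1+\|\mathbf A_0^{-1}\|^2)\frac1j\sum_ip_i^2(1+p_i^2)$ is tame. Since $\mathbf A_n\boldsymbol\Gamma\mathbf A_i^{\mathrm T}=\bar{\mathbf A}_n\bar{\boldsymbol\Gamma}\bar{\mathbf A}_i^{\mathrm T}$, the product $\bar{\mathbf A}_n\boldsymbol\Phi$ is known to accuracy $e_j$.

To control $\boldsymbol\Phi^{-1}$, form $\lfloor j/m\rfloor$ disjoint sets $\mathcal I$ of $m$ earlier blocks. Let $\bar s$ be the average of the squared smallest singular values of the $\mathbf A_{\mathcal I}$. Then $\frac1j\sum_i\mathbf A_i^{\mathrm T}\mathbf A_i\succeq\frac{\bar s}{2m}\mathbf I_K$. The function $\ln(1+1/s)$ is convex, so $1/\bar s$ is tame, and so is $\boldsymbol\Phi^{-1}$. By Lemma 4(ii), $\bar{\mathbf A}_n$ is known to accuracy $e_j$.

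Multiplying the pmfs given by Lemma 4(iii) yields a pmf $q(\theta|Y)$. By (9) and $N!\ge(N/\mathrm e)^N$,

$$\mathbb E\{-\ln q(\theta|Y)\}\le c\sum_{j=1}^N\Big(1+\ln\frac{2N}j\Big)\le cN. \tag{11}$$

*Step 4: Finding UE 1.* Let $\mathbf a$ be the first column of $\mathbf A_0$. Then $\bar{\mathbf A}_n\mathbf a$ holds the coordinates of $\mathbf x_{1n}\mathbf x_{1n}^{\mathrm H}$.

If $\mathbf w$ holds the coordinates of a Hermitian matrix $\mathbf P$, let $\sigma(\mathbf w)$ list the $(T-1)^2$ real coordinates of the Hermitian matrix $[P_{11}P_{ts}-P_{t1}P_{1s}]_{t,s\ge2}$. This quadratic map vanishes when $\mathbf P$ has rank one.

Let $n_1=\lceil(K-1)/(T-1)^2\rceil\le N$. Define $f^\circ:\mathbb R^K\to\mathbb R^K$ by letting $f^\circ(\mathbf b)$ consist of $b_1$ followed by the first $K-1$ entries of $(\sigma(\bar{\mathbf A}_1\mathbf b),\ldots,\sigma(\bar{\mathbf A}_{n_1}\mathbf b))$. Then $f^\circ(\mathbf a)=(a_1,0,\ldots,0)$.

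Let $\Delta$ be the Jacobian determinant of $f^\circ$ at $\mathbf a$. The product $\Delta\det\mathbf A_0$ is the Jacobian determinant of $\boldsymbol\lambda\mapsto f^\circ(\mathbf A_0\boldsymbol\lambda)$ at $\mathbf e_1$. It is a polynomial in $X$, because $\bar{\mathbf A}_n\mathbf A_0=\mathbf A_n$.

To see that this polynomial is non-zero, set $\mathbf x_{1n}=\mathbf e_1$ for all $n$. At $\mathbf e_1\mathbf e_1^{\mathrm T}$, the derivative of $\sigma$ extracts the lower right $(T-1)\times(T-1)$ submatrix. The first column of the Jacobian matrix is thus $\mathbf e_1$. Below the first row, column $k\ge2$ holds $K-1$ coordinates of $(\mathbf x'_{kn}\mathbf x_{kn}'^{\mathrm H})_{n\le n_1}$, where $\mathbf x'_{kn}$ is $\mathbf x_{kn}$ without its first entry. Such vectors span $\mathbb R^{K-1}$, so the columns can be made independent. Consequently, $1/|\Delta|$ is tame.

Let $f$ be defined as $f^\circ$, but with $\lfloor\bar{\mathbf A}_n\rceil$ in place of $\bar{\mathbf A}_n$. It is determined by $\theta$. Let $g(t)=1/(\pi(1+t^2))$ and $g_\varepsilon(t)=g(t/\varepsilon)/\varepsilon$, and put

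$$q_1(\mathbf b)=2^{1-K}|\det\nabla f(\mathbf b)|\,g(f_1(\mathbf b))\prod_{i=2}^Kg_\varepsilon(f_i(\mathbf b)),\qquad q_2(\mathbf b)=\prod_{i=1}^Kg(b_i).$$

By Bézout's theorem, each equation $f(\mathbf b)=\mathbf y$ has at most $2^{K-1}$ non-singular solutions. The area formula then gives $\int q_1\le1$. Let $q(\cdot|\theta)$ assign to each point of $\varepsilon\mathbb Z^K$ the integral of $(q_1+q_2)/2$ over its rounding cell.

All expressions are polynomials of bounded degree in tame quantities. Hence, uniformly over the cell of $\lfloor\mathbf a\rceil$,

$$\|\mathbf b\|\le\xi,\qquad|f_i(\mathbf b)|\le\varepsilon\xi\;\;(i\ge2),\qquad|\det\nabla f(\mathbf b)-\Delta|\le\varepsilon\xi_0$$

with a tame $\xi_0$. If $\varepsilon\xi_0\le|\Delta|/2$, then $q_1\ge\varepsilon^{1-K}/\xi$ on the cell. Otherwise, $1/\varepsilon$ is below the tame variable $2\xi_0/|\Delta|$, and therefore $q_2\ge\varepsilon^{1-K}/\xi$ on the cell. The cell has volume $\varepsilon^K$, so

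$$\mathbb E\{-\ln q(\lfloor\mathbf a\rceil\,|\,\theta)\}\le\ln(1/\varepsilon)+c. \tag{12}$$

*Step 5: The decoder.* Let $\mathbf u_n\in\mathbb R^{2T-1}$ represent the first column of $\mathbf x_{1n}\mathbf x_{1n}^{\mathrm H}$. Its first entry is exponentially distributed and the others are conditionally Gaussian, so $h(\mathbf u_n)$ is finite. Let $\mathbf u=(\mathbf u_n)_{n\le N}$, which has dimension $d=N(2T-1)$ and a density $p$.

Since $\mathbf u_n$ is a fixed linear function of $\bar{\mathbf A}_n\mathbf a$, it is known to accuracy $\varepsilon$ from $(\theta,\lfloor\mathbf a\rceil)$. The product of the densities $g_\varepsilon$, centered at these estimates, satisfies

$$\mathbb E\{\ln q(\mathbf u|\theta,\lfloor\mathbf a\rceil)\}\ge d\ln(1/\varepsilon)-cN. \tag{13}$$

Define $q(\mathbf u|Y)=\sum_{\theta',\mathbf a'}q(\theta'|Y)\,q(\mathbf a'|\theta')\,q(\mathbf u|\theta',\mathbf a')$, which integrates to at most one. Keeping only the term with the true values and using (11)–(13) gives

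$$\mathbb E\Big\{\ln\frac{q(\mathbf u|Y)}{p(\mathbf u)}\Big\}\ge(d-1)\ln\frac1\varepsilon-cN=NT\eta\ln G-cN. \tag{14}$$

This holds for every tuple, and thus after averaging over any $\mu$. The left side is a lower bound on $I(X_1;Y)$.

It is also achieved by the usual mismatched decoding argument [20], in which the sum of $\ln(q/p)$ over many frames is compared with a threshold. The transmitted codeword passes by the law of large numbers. An independent codeword has $\mathbb E\{q/p\}\le1$ in each frame, so it exceeds a threshold $t$ with probability at most $\mathrm e^{-t}$. This proves (8). ∎

## Appendix C: Proofs of Lemma 2 and Theorem 3

*Proof of Lemma 2:* Both matrices have laws that are invariant under left multiplication by unitary matrices, so it suffices to compare their Gram matrices.

Write $\mathbf H=\boldsymbol\Theta\mathbf S^{1/2}$ with $\mathbf S=\mathbf H^{\mathrm H}\mathbf H$. Given $\mathbf H$, the matrix $\boldsymbol\Theta^{\mathrm H}\mathbf R\boldsymbol\Theta$ has the law of $\mathbf W$. The two Gram matrices are therefore distributed as $\mathbf S^{1/2}\mathbf W\mathbf S^{1/2}$ and $\mathbf W^{1/2}\mathbf S\mathbf W^{1/2}$, with $\mathbf S$ and $\mathbf W$ independent. These products have the same eigenvalues, and both laws are invariant under unitary conjugation. Hence the laws coincide. ∎

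We now prove Theorem 3.

*Step 1: The law $\mu$.* We take a tuple $(\mathbf R_k^\circ)$ in $\mathcal R(\mathcal S,4\delta)$ and multiply $\mathbf R_1^\circ$ by $\gamma^2$, where $\gamma$ is independent and uniform on $[1/\sqrt2,1]$. The result lies in $\mathcal R(\mathcal S,\delta)$. In case (b), $(\mathbf R_k^\circ)$ is any fixed tuple. Note that $G\ge M/(2K)$ in this case.

In case (a), suppose first that $B>2KN$. Then $G=MN/B$ and $r\triangleq\lfloor B/(2K)\rfloor\ge N$. In every diagonal block, select $K$ disjoint groups of $2r$ antennas and assign one group to each UE. On each group of UE $k$, let $\boldsymbol\Xi_k$ equal $\mathbf U\,\mathrm{diag}(\mathbf I_r,-\mathbf I_r)\mathbf U^{\mathrm H}$, with an independent Haar unitary $\mathbf U$ for each group. Let $\boldsymbol\Xi_k$ be zero elsewhere, and put $\mathbf R_k^\circ=(2\mathbf I_M+\boldsymbol\Xi_k)/3$.

The $\boldsymbol\Xi_k$ are traceless and mutually orthogonal. Thus

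$$\frac1M\Big\|\sum_k\lambda_k\mathbf R^\circ_k\Big\|^2\ge\frac{2r}{9B}\|\boldsymbol\lambda\|^2\ge\frac{\|\boldsymbol\lambda\|^2}{18K}\ge4\delta\|\boldsymbol\lambda\|^2.$$

The same construction with $B$ replaced by $M$ and $\mathbf U=\mathbf I$ gives a diagonal tuple in $\mathcal R(\mathcal S,4\delta)$. Hence case (a) with $B\le2KN$ is covered by case (b). From now on, case (a) refers to $B>2KN$.

*Step 2: An equivalent channel.* Rotating the phase of $\mathbf x_{1n}$ does not change the conditional law of $Y$. We may therefore take the first entry of each $\mathbf x_{1n}$ to be real, so that $X_1\in\mathbb R^d$ with $d=N(2T-1)$. Define

$$\mathbf v_{1n}=\gamma\mathbf x_{1n},\qquad\mathbf v_{kn}=\mathbf x_{kn}\;\;(k\ge2),\qquad\mathbf S_n=\sum_k\mathbf v_{kn}\mathbf v_{kn}^{\mathrm H}.$$

Let $V_k=(\mathbf v_{kn})_n$, $V=(V_k)_k$, and $S=(\mathbf S_n)_n$. In case (b), $Y$ is Gaussian given $V$.

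In case (a), apply Lemma 2 to each group. Without changing the law of $Y$ given $V$, we may replace the $2r\times N$ channel matrix of the UE that owns the group by $\mathbf H((2\mathbf I_N+\mathbf W)/3)^{1/2}$. Here $\mathbf W$ is the leading $N\times N$ submatrix of the group's block of $\boldsymbol\Xi_k$. Let $\mathcal W$ collect these matrices, and let it be empty in case (b).

Given $(V,\mathcal W)$, the rows of $[\mathbf Y_1\cdots\mathbf Y_N]$ are now independent and Gaussian. For an antenna in a group of UE $k$, the conjugate transposed row has covariance matrix

$$\mathbf I_{NT}+\frac{2\rho}3\,\mathrm{diag}(\mathbf S_1,\ldots,\mathbf S_N)+\frac\rho3\big[W_{nl}\mathbf v_{kn}\mathbf v_{kl}^{\mathrm H}\big]_{n,l}. \tag{15}$$

The last term is absent for antennas outside the groups.

We have $\mathbb E\{|W_{nl}|^2\}\le1/r$. Indeed, the $2r(2r-1)$ off-diagonal entries of a group's block are identically distributed and have total energy at most $2r$. A diagonal entry equals $2\beta-1$ with $\beta\sim\mathrm{Beta}(r,r)$, and thus has second moment $1/(2r+1)$.

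*Step 3: A genie.* Let $\tilde{\mathbf v}_{kn}=\mathbf v_{kn}+\varepsilon\mathbf z_{kn}$, where the independent noise is standard Gaussian in $\mathbb R^{2T-1}$ for $k=1$ and is $\mathcal{CN}(\mathbf 0,\mathbf I_T)$ for $k\ge2$. Put $\mathcal G=(\tilde V,S)$. Since $\mathcal W$ is independent of $(X_1,V,\mathcal G)$, and the interferers are independent of $(X_1,\tilde V_1)$,

$$I(X_1;Y)\le I(X_1;\tilde V_1)+I(V_1;S|\tilde V)+I(V;Y|\mathcal G,\mathcal W). \tag{16}$$

We bound the three terms in reverse order, using the power constraint and

$$\mathbb E\{\|\mathbf v_{kn}\mathbf v_{kl}^{\mathrm H}-\tilde{\mathbf v}_{kn}\tilde{\mathbf v}_{kl}^{\mathrm H}\|^2\}\le c\varepsilon^2\big(1+\mathbb E\{\|\mathbf v_{kn}\|^2\}+\mathbb E\{\|\mathbf v_{kl}\|^2\}\big). \tag{17}$$

*Step 4: The third term.* Let $V'$ be a conditionally independent copy of $V$ given $\mathcal G$, independent of $\mathcal W$. By convexity, the third term is at most the expected divergence between the laws of $Y$ given $(V,\mathcal W)$ and given $(V',\mathcal W)$. The pair $(V',\tilde V)$ has the same law as $(V,\tilde V)$. By the triangle inequality, (17) therefore also holds with $V'$ in place of $\tilde V$.

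In case (b), Lemma 5 and $\|\mathbf R_k^\circ\|^2\le M$ give the bound $cMN\varepsilon^2\le cN$.

In case (a), $V$ and $V'$ yield the same $S$, so only the last term of (15) differs. There are $KM/B$ groups of $2r$ antennas, and Lemma 5 gives the bound

$$c\cdot\frac MB\cdot2r\cdot\frac1r\cdot N^2\varepsilon^2\le cN.$$

*Step 5: The second term.* Let $\mathbf X^-_n=[\mathbf x_{2n}\cdots\mathbf x_{Kn}]$, let $\tilde{\mathbf X}^-_n$ be its noisy version, and put $\mathbf S_n^-=\mathbf X_n^-(\mathbf X_n^-)^{\mathrm H}$. The second term equals

$$h(S|\tilde V)-\sum_nh(\mathbf S_n^-|\tilde{\mathbf X}_n^-).$$

By (17) and the Gaussian maximum entropy bound, $h(S|\tilde V)\le NT^2\ln\varepsilon+cN$.

Since $K-1\ge T$, the Wishart matrix $\mathbf S_n^-$ has finite differential entropy. Moreover, $\mathbf X_n^-=(\mathbf S_n^-)^{1/2}\boldsymbol\Theta$, where $\boldsymbol\Theta$ has orthonormal rows and is independent of $\mathbf S_n^-$. Given $\boldsymbol\Theta$, the Hermitian part of $\tilde{\mathbf X}_n^-\boldsymbol\Theta^{\mathrm H}$ is a sufficient statistic. It observes the $T^2$ real coordinates of $(\mathbf S_n^-)^{1/2}$ in Gaussian noise of variance $\varepsilon^2/2$. Hence

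$$I(\mathbf S_n^-;\tilde{\mathbf X}_n^-)\le I(\mathbf S_n^-;\tilde{\mathbf X}_n^-|\boldsymbol\Theta)\le\frac{T^2}2\ln(1+c/\varepsilon^2).$$

It follows that $h(\mathbf S_n^-|\tilde{\mathbf X}_n^-)\ge T^2\ln\varepsilon-c$, so the second term is at most $cN$.

*Step 6: The first term.* Given $X_1$, the vector $\tilde V_1$ is pure noise in the $d-1$ directions orthogonal to $X_1$. In the remaining direction, it is the sum of $\gamma\|X_1\|$ and noise, whose entropy is at least that of either summand. Thus

$$h(\tilde V_1|X_1)\ge(d-1)\ln\varepsilon+\mathbb E\{\ln(\|X_1\|+\varepsilon)\}-c.$$

Let $\phi$ be the standard Gaussian density on $\mathbb R^d$. Since $d\ge3$, the integral of $\phi(\mathbf y)/\|\mathbf y\|$ is at most $(d-2)^{-1/2}\le1$. Using this function as a reference density, and then Jensen's inequality given $X_1$, we get

$$h(\tilde V_1)\le\mathbb E\{\ln\|\tilde V_1\|\}+cN\le\mathbb E\{\ln(\|X_1\|+\varepsilon)\}+cN.$$

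The first term is therefore at most $(d-1)\ln(1/\varepsilon)+cN$. Inserting the three bounds into (16) gives $I(X_1;Y)\le NT\eta\ln G+cN$. ∎

## Appendix D: Proof of Theorem 4

Fix $(\mathbf R_k^\circ)$ in $\mathcal R(\mathcal S,4\delta)$. Let $\boldsymbol\Lambda$ be $\frac34\mathbf I_K$ plus a matrix with i.i.d. entries uniform on $[0,1/(4K)]$, and put $\mathbf R_k=\sum_j\Lambda_{kj}\mathbf R_j^\circ$. The row sums of $\boldsymbol\Lambda$ are at most one and its singular values are at least $1/2$, so this tuple lies in $\mathcal R(\mathcal S,\delta)$.

Stack the $\mathbf A_n$ into the $NT^2\times K$ matrix $\mathbf A$. The conditional covariance matrix of $Y$ depends on $(X,\boldsymbol\Lambda)$ only through $\mathbf A\boldsymbol\Lambda$. Hence

$$I(X_1;Y)\le h(\mathbf A\boldsymbol\Lambda)-h(\mathbf A\boldsymbol\Lambda|X).$$

Since $N<K$, the matrix $\mathbf A\boldsymbol\Lambda$ has at most $c$ entries, each with mean absolute value at most $c$. Thus $h(\mathbf A\boldsymbol\Lambda)\le c$.

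Let $\mathbf A'$ be the square matrix formed by columns $2,\ldots,NT^2+1$ of $\mathbf A$. Conditioning also on the rows of $\boldsymbol\Lambda$ with other indices gives

$$h(\mathbf A\boldsymbol\Lambda|X)\ge K\,\mathbb E\{\ln|\det\mathbf A'|\}-c.$$

As in Appendix B, $\det\mathbf A'$ is a non-zero polynomial, and it involves only the Gaussian interferers. By Lemma 3(iii), the right side is at least $-c$. ∎

## Appendix E: Proofs of Theorem 1 and Corollary 1

The unstructured scenario is case (a) of Theorem 3 with $B=M$, so $G=\min(M,N)$ and $(\ln G)/N\le1$. For $N\ge N_0$, Theorems 2 and 3 give (6). For $N<N_0$, we have $\ln G\le c$, and Theorem 3 gives $0\le\mathsf C\le c$. This proves Theorem 1.

For Corollary 1, use the law $\mu$ from Appendix C. Normalize the phases of all UEs, and let all $\mathbf z_{kn}$ be standard Gaussian in $\mathbb R^{2T-1}$. Replace $S$ in $\mathcal G$ by $\tilde S$, which is obtained by adding independent Gaussian noise of variance $1/M$ to each of its $NT^2$ real coordinates. Then

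$$I(X;Y)\le I(V;\tilde V)+I(V;\tilde S|\tilde V)+I(V;Y|\mathcal G,\mathcal W).$$

By the Gaussian maximum entropy bound, the first term is at most $\frac12KN(2T-1)\ln G+cN$. By (17) and $\varepsilon^2\ge1/M$, the second term is at most $\frac12NT^2\ln(M/G)+cN$.

The third term is bounded as in Step 4 of Appendix C. The only change is that the matrices $\mathbf S_n$ of $V$ and $V'$ now differ, with a total mean squared difference of at most $cN/M$. Summed over the $M$ antennas, this adds at most $cN$. Dividing by $NT$ gives (7). ∎
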